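\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\alp}{alph}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\journal{}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Bound on the Height of Towers of Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Words that lie alternately in two languages, each a subsequence of the next, form a tower. Holub, Masopust, and Thomazo showed that if two NFAs of depth at most $n$ over $m$ letters admit no infinite tower, then no tower between them has more than $1+n+\dots+n^m$ words. We give a short, self-contained proof of exactly this bound. We measure a word by the least cost of a simple expression that matches it. This number is defined without looking at the automata or the tower, and one pumping argument shows that it grows at every step. We add a brief proof that the bound is asymptotically tight for DFAs over a fixed alphabet. Finally, a change of the costs yields an upper bound that does not depend on the alphabet.
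\end{abstract}

\begin{keyword}
  Automata \sep alternating towers \sep subsequences \sep ideals \sep upper and lower bounds
  \MSC[2010] 68R05 \sep 68Q45
\end{keyword}

\end{frontmatter}

\section{Introduction}
  A \emph{tower} between two languages is a chain of words in the subsequence order whose members are taken from the two languages in turn. Its \emph{height} is the number of its members. Czerwi\'nski, Martens, and Masopust~\cite{CMM} proved that two languages can be separated by a piecewise testable language exactly when they have no infinite tower, and that the heights of their towers are then bounded. The largest height governs the number of rounds of a method that computes a separator~\cite{HJM}.

  An early estimate is due to Stern~\cite{Stern}, who obtained $2^{m^2n}$ for a piecewise testable language and its complement, where $m$ is the number of letters and $n$ the size of the minimal DFA. Holub, Jir\'askov\'a, and Masopust~\cite{HJM} proved the bound $1+n+\dots+n^m$ for any two $n$-state NFAs with no infinite tower. Holub, Masopust, and Thomazo~\cite[Theorem~1]{HMT} gave the stronger form in which $n$ bounds only the depth of the automata, and showed that the order $n^m$ is optimal for fixed $m$.

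  The papers~\cite{HJM,HMT} use the same argument, and we know of no other. The last word of the tower is factorized greedily along an accepting path, in a manner related to work of Almeida~\cite{Almeida}. The factorization is then carried down the tower and refined at each word along a new accepting path. Finally, the factorizations are weighted, and consecutive weights are compared factor by factor.

  In this paper, we prove the same bound (Theorem~\ref{thm:main}) without constructing these factorizations. We give costs to products of languages of the forms $\{\eps,a\}$ and $\Gamma^*$, and take a \emph{cheapest product containing a given word}. Its cost cannot decrease along a tower, because products are closed under subsequences. Nor can it stay the same, because minimality forces the cycles from which an infinite tower is built.

  This minimization is our contribution; the other ingredients are known. The numerical weights and the idea of pumping cycles to obtain an infinite tower come from~\cite{HJM,HMT}. The products are the classical descriptions of ideals of the subsequence order~\cite{Jullien,ABJ}. Goubault-Larrecq and Schmitz~\cite{GS} characterized inseparability by an ideal in which both languages are cofinal, and related patterns of cycles appear in~\cite{CMM,PRZ}. Ganardi, Sa\u{g}lam, and Zetzsche~\cite{GSZ} used additive weights on products to decide whether a language is directed. None of these results is needed in our proofs.

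  Two supplements follow the main proof. Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight} recover tightness over a fixed alphabet by a shortened form of the DFA construction of~\cite{HMT}. Theorem~\ref{thm:free} applies the main argument with different costs and gives a bound independent of the alphabet, which appears to be new. Table~\ref{tab} gives an overview.

  \begin{table}[ht]
    \centering
    \renewcommand{\arraystretch}{1.3}
    \begin{tabular}{l|l|l}
      Alphabet & Upper bound & Lower bound \\\hline\hline
      fixed, $m$ letters & $1+n+\dots+n^m$ (Theorem~\ref{thm:main}) & $\Omega(n^m)$ (Corollary~\ref{cor:tight})\\
      unrestricted & $1+n+\dots+n^{2N-2}$ (Theorem~\ref{thm:free}) & $\Omega(2^N)$ (proved in~\cite{HMT})
    \end{tabular}
    \caption{Heights of towers between two NFAs with depth at most $n$, with $N$ states in total, and with no infinite tower}
    \label{tab}
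  \end{table}

\section{Preliminaries}
  Throughout, $\Sigma$ is a finite alphabet and $\eps$ is the empty word. We write $\alp(w)$ for the set of letters of a word $w$, and $v\preq w$ if $v$ is a \emph{subsequence} of $w$, that is, if $v$ results from $w$ by deleting letters. As usual, $\emptyset^*=\{\eps\}$.

  A nondeterministic finite automaton (NFA) $\A$ may have several initial states and has no $\eps$-transitions. Its language is $L(\A)$. A deterministic automaton (DFA) need not be complete. A path from $p$ to $q$ with label $w$ is written $p\xrightarrow{w}q$. It is a \emph{cycle} if $p=q$, where $w=\eps$ is allowed, and it is \emph{simple} if it repeats no state. The \emph{depth} of $\A$ is the largest number of states on a simple path.

  A finite or infinite sequence $w_1\preq w_2\preq\cdots$ is a \emph{tower} between two languages if the words of odd index belong to one language and the words of even index to the other. Towers between automata are towers between their languages. Note that languages with no infinite tower are disjoint, since a common word could be repeated forever.

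\section{Upper bound on the height of towers}\label{sec:upper}
  We now prove the theorem of Holub, Masopust, and Thomazo. For $n>1$, the sum below equals their expression $\frac{n^{m+1}-1}{n-1}$.

  \begin{thm}\label{thm:main}
    Let $\A_0$ and $\A_1$ be NFAs of depth at most $n$ over an alphabet $\Sigma$ with $m$ letters. If they have no infinite tower, then every tower $(w_i)_{i=1}^r$ between them satisfies $r\le 1+n+\dots+n^m$.
  \end{thm}
  \begin{proof}
    Let $g(x)=n+n^2+\dots+n^x$, so that $g(0)=0$ and $g(x)=n\,g(x-1)+n$ for $x\ge1$. An \emph{atom} is either
    \[
      \{\eps,a\}\ \text{ with } a\in\Sigma,\ \text{ of cost } 1,
      \qquad\text{or}\qquad
      \Gamma^*\ \text{ with } \Gamma\subseteq\Sigma,\ \text{ of cost } g(|\Gamma|).
    \]
    A \emph{product} is an expression $P=X_1\cdots X_k$ made of $k\ge0$ atoms, and its cost is the sum of their costs. We also write $P$ for its language, which is closed under taking subsequences because every atom is. Let $\mu(w)$ be the least cost of a product containing $w$, and call a product that attains this minimum \emph{cheapest for $w$}. Since $w\in\Sigma^*$, we have $0\le\mu(w)\le g(m)$.

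    \medskip\noindent\textbf{Claim.}
    \emph{Let $\A\in\{\A_0,\A_1\}$, and let $P$ be cheapest for a word $w\in L(\A)$. Then every $z\in P$ is a subsequence of a word of $L(\A)\cap P$.}
    \medskip

    The claim implies the theorem. Let $i<r$, and let $P$ be cheapest for $w_{i+1}$. Since $w_i\preq w_{i+1}$, we have $w_i\in P$, and so $\mu(w_i)\le\mu(w_{i+1})$. If equality held, $P$ would be cheapest for both words, and the claim would apply to $P$ in both automata. Applying it to them in turn would produce an infinite tower inside $P$. Hence $0\le\mu(w_1)<\dots<\mu(w_r)\le g(m)$, which gives $r\le 1+g(m)$.

    To prove the claim, write $P=X_1\cdots X_k$, $w=v_1\cdots v_k$, and $z=z_1\cdots z_k$ with $v_j,z_j\in X_j$, and fix an accepting path for $w$. It suffices to replace, for each $j$, the segment reading $v_j$ by a path with the same endpoints whose label $v_j'$ satisfies $z_j\preq v_j'\in X_j$.

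    If $X_j=\{\eps,a\}$, then $v_j=a$, since otherwise deleting $X_j$ would give a cheaper product containing $w$. So we keep the segment as it is.

    If $X_j=\Gamma^*$, we follow the segment from its first state $q_1$ to its last visit of $q_1$. Unless the segment ends there, we take its next transition, to a state $q_2$, and repeat. This writes the segment as
    \begin{equation}\label{eq:path}
      q_1\xrightarrow{u_1}q_1\xrightarrow{a_1}q_2\xrightarrow{u_2}q_2\xrightarrow{a_2}\cdots\xrightarrow{a_{\ell-1}}q_\ell\xrightarrow{u_\ell}q_\ell\,,
    \end{equation}
    with $u_t\in\Gamma^*$ and $a_t\in\Gamma$. The states $q_1,\dots,q_\ell$ are distinct and thus form a simple path, so $\ell\le n$. If every $u_t$ missed some letter of $\Gamma$, then the product
    \begin{equation}\label{eq:product}
      \alp(u_1)^*\,\{\eps,a_1\}\,\alp(u_2)^*\cdots\{\eps,a_{\ell-1}\}\,\alp(u_\ell)^*,
    \end{equation}
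    which contains $v_j$, would cost at most $n\,g(|\Gamma|-1)+n-1<g(|\Gamma|)$. Substituting it for $X_j$ would contradict the choice of $P$. Therefore $\alp(u_t)=\Gamma$ for some $t$. Then $z_j\preq u_t^{|z_j|}$, and running through this cycle $|z_j|$ times gives the required path.
  \end{proof}

  As an illustration, let $n=2$ and $\Sigma=\{a,b\}$. The atoms $a^*$ and $b^*$ cost $2$, and $\Sigma^*$ costs $6$. A cheapest product for $b^5ab$ is $b^*\{\eps,a\}\{\eps,b\}$, of cost $4$. Thus at most four words can precede $b^5ab$ in a tower, whichever two NFAs of depth two with no infinite tower are considered.

\section{Lower bound on the height of towers over a fixed alphabet}
  The order $n^m$ cannot be improved, even for DFAs~\cite[Theorem~15 and Corollary~16]{HMT}. We keep the idea of that construction: each new letter separates copies of the previous tower, and a prefix announces the number of copies. A plainer encoding of this number shortens the verification.

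  \begin{thm}\label{thm:lower}
    For all $m,d\ge1$, there are DFAs with $m(2d-1)$ states and with two states, over $m$ letters, that have a tower of height $2d^m$ but no infinite tower.
  \end{thm}
  \begin{proof}
    Let $\Sigma_1=\{b\}$, and let $\Sigma_{m+1}$ be $\Sigma_m$ with one new letter. Let $L_m$ consist of the words over $\Sigma_m$ whose longest suffix from $b^*$ has odd length. This language has a two-state DFA. We construct the other language $K_m$ by induction, together with a tower that starts in $K_m$ and ends in $L_m$.

    The language $K_1=\{\eps,b^2,\dots,b^{2d-2}\}$ has a DFA with $2d-1$ states, and $\eps,b,\dots,b^{2d-1}$ is a tower. There is no infinite tower, because $K_1$ is finite and disjoint from $L_1$.

    Let $a$ be the new letter of $\Sigma_{m+1}$, and put
    \[
      K_{m+1}=\bigcup_{j=0}^{d-1} b^j a\,(\Sigma_m^*\,a)^j K_m\,.
    \]
    To accept it, take the DFA for $K_m$, call its initial state $s_0$, and add the $2d-1$ states $p_0,\dots,p_{d-1},s_1,\dots,s_{d-1}$, with $p_0$ as the new initial state. Add $p_j\xrightarrow{a}s_j$ for $0\le j<d$. For $1\le j<d$, add $p_{j-1}\xrightarrow{b}p_j$, $s_j\xrightarrow{a}s_{j-1}$, and self-loops under $\Sigma_m$ at $s_j$.

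    If $w_1,\dots,w_h$ is the tower between $K_m$ and $L_m$, then the words
    \[
      w_{j,i}=b^ja\,(w_ha)^j\,w_i,\qquad 0\le j<d,\quad 1\le i\le h,
    \]
    listed in lexicographic order of $(j,i)$, alternate between $K_{m+1}$ and $L_{m+1}$, starting in the former and ending in the latter. Since $w_{j,i}\preq w_{j,i+1}$ and $w_{j,h}\preq w_{j+1,1}$, they form a tower of height $dh$.

    Suppose that $K_{m+1}$ and $L_{m+1}$ have an infinite tower. The number of occurrences of $a$ does not decrease along it, and lies between $1$ and $d$ on $K_{m+1}$, so it is eventually a positive constant. From then on, every embedding of a word into the next maps the last $a$ to the last $a$. The suffixes after the last $a$ therefore form an infinite tower between $K_m$ and $L_m$, a contradiction.
  \end{proof}

  \begin{cor}\label{cor:tight}
    Fix $m\ge1$. Among pairs of automata over $m$ letters with at most $n$ states each and no infinite tower, the largest height of a tower is $\Theta(n^m)$, both for NFAs and for DFAs.
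  \end{cor}
  \begin{proof}
    Apply Theorem~\ref{thm:main} and, for $n\ge2m$, Theorem~\ref{thm:lower} with $d=\lfloor n/(2m)\rfloor$.
  \end{proof}

\section{Upper bound on the height of towers over a growing alphabet}
  Let $N$ be the total number of states of the two automata. Open Problem~2 of~\cite{HMT} asks whether, however large the alphabet is, the height is at most $1+n+\dots+n^N$, or even at most $2^N$. Replacing $|\Gamma|$ in Section~\ref{sec:upper} by another measure of $\Gamma$ gives the first of these bounds up to a factor of two in the exponent.

  \begin{thm}\label{thm:free}
    If the automata of Theorem~\ref{thm:main} have $N$ states in total, then $r\le1+n+\dots+n^{2N-2}$. If, moreover, all their strongly connected components are singletons, then $r\le1+n+\dots+n^N$.
  \end{thm}
  \begin{proof}
    For $\Gamma\subseteq\Sigma$, take the disjoint union of the automata, keep only the transitions labeled in $\Gamma$, and call the resulting strongly connected components \emph{$\Gamma$-components}. Such a component is \emph{full} if every letter of $\Gamma$ labels a transition inside it. A full component scores $2$ and any other component scores $1$. Let $\rho(\Gamma)$ be $2N$ minus the total score. There are between $2$ and $N$ components, so $0\le\rho(\Gamma)\le2N-2$. If all components are singletons, then $\rho(\Gamma)\le N$.

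    Consider a cycle $q\xrightarrow{u}q$ with $\Delta=\alp(u)\subseteq\Gamma$, and suppose that the $\Gamma$-component of $q$ is not full. We show that $\rho(\Delta)<\rho(\Gamma)$. In passing from $\Gamma$ to $\Delta$, no component loses score: either it splits into at least two parts, or it stays whole and then remains full if it was full. The component of $q$ gains score, because it scored $1$ and contains the $\Delta$-component of $q$, which is full.

    Now give the atom $\Gamma^*$ the cost $g(\rho(\Gamma))$, and repeat the proof of Theorem~\ref{thm:main}. In the proof of the claim, only the last step changes. If no state $q_t$ of~\eqref{eq:path} lay in a full $\Gamma$-component, then $\rho(\alp(u_t))<\rho(\Gamma)$ for all $t$, and~\eqref{eq:product} would cost at most $n\,g(\rho(\Gamma)-1)+n-1<g(\rho(\Gamma))$. So some $q_t$ lies in a full $\Gamma$-component. By strong connectivity, there is a cycle $q_t\xrightarrow{u}q_t$ with $\alp(u)=\Gamma$, and we insert it $|z_j|$ times. This proves the claim for the new costs, and $r\le1+g(\rho(\Sigma))$ follows as before.
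  \end{proof}

\section{Conclusion}
  The bound $1+n+\dots+n^m$ counts the possible values of a single function on words, the least cost of a product containing the word. This function depends only on $n$ and the alphabet, and it strictly increases along every tower between any two NFAs of depth at most $n$ that have no infinite tower.

  For a fixed alphabet, the bound has the right order of growth. For an unrestricted alphabet and $N$ states in total, the largest height lies between the lower bound $\Omega(2^N)$ of~\cite{HMT} and the upper bound $2^{O(N\log N)}$ given by Theorem~\ref{thm:free}. We have not closed this gap.

\end{document}
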